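\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsthm,amsmath}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newcommand\vph{\varphi}
\newcommand\eps{\varepsilon}
\newcommand\chisl{\chi^{\star}_{\ell}}
\newcommand\chil{\chi_{\ell}}
\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}

\title{List Packing of Graphs with No $K_t$ Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The list packing number $\chisl(G)$ is the least $q$ such that, whenever each vertex of $G$ has a list of $q$ colors, the lists can be split into $q$ disjoint proper colorings. Let $\chil(G)$ be the list chromatic number. We show that (i) $\chisl(G)=O(\chil(G)+t)$ if $G$ has no $K_t$ minor and (ii) $\chisl(G)=O(\chil(G)+\log n)$ if $G$ has $n$ vertices. Together with the recent proof of the Linear List Hadwiger Conjecture, (i) shows that the largest list packing number of a graph with no $K_t$ minor is $\Theta(t)$. The previous upper bound was $O(t\sqrt{\log t})$. For each fixed $\eps>0$, part (ii) proves the List Packing Conjecture of Cambie, Cames van Batenburg, Davies, and Kang for all graphs with at least $n^{1+\eps}$ edges.
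\end{abstract}

\section{Definitions and Introduction}

All graphs in this paper are finite and simple, $\log$ is the natural logarithm, and $[q]:=\{1,\ldots,q\}$. A \emph{$q$-assignment} $L$ for a graph $G$ gives each vertex $v$ a set $L(v)$ of $q$ colors. An \emph{$L$-coloring} is a proper coloring in which each vertex takes a color from its own list. We call $G$ \emph{$k$-choosable} if it has an $L$-coloring for each $k$-assignment $L$, and the least such $k$ is the \emph{list chromatic number} $\chil(G)$. For a $q$-assignment $L$, an \emph{$L$-packing} is a sequence of $L$-colorings $\vph_1,\ldots,\vph_q$ with $\{\vph_1(v),\ldots,\vph_q(v)\}=L(v)$ for every $v$. The \emph{list packing number} $\chisl(G)$ is the least $q$ for which every $q$-assignment has a packing.

This parameter was introduced by Cambie, Cames van Batenburg, Davies, and Kang~\cite{CCvBDK}. Their \emph{List Packing Conjecture} asserts that $\chisl(G)\le C\chil(G)$ for an absolute constant $C$. Removing one coloring at a time yields $q-\chil(G)+1$ disjoint $L$-colorings, so the difficulty lies in using the last few colors of each list.

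Much of the work on list packing concerns minor-closed classes. Cranston and Smith-Roberge~\cite{CSR} and, independently, Cambie, Cames van Batenburg, and Zhu~\cite{CCvBZ} proved that $\chisl(G)\le 8$ when $G$ is planar. Some other small excluded minors are treated in~\cite{CCvBZ,CvBCK}. What happens when we exclude a large clique? For a single coloring, the answer is predicted by the Linear List Hadwiger Conjecture (see Kawarabayashi and Mohar~\cite{KM}), which was proved in a recent preprint.

\begin{thm}[\cite{OpenAI}]\label{LLH-thm}
There is a constant $C$ such that $\chil(G)\le Ct$ for every $t$ and every graph $G$ with no $K_t$ minor.
\end{thm}

The List Packing Conjecture thus predicts a linear bound for $\chisl$ as well. To our knowledge, the best bound so far is $O(t\sqrt{\log t})$. It holds because $d$-degenerate graphs satisfy $\chisl\le 2d$~\cite{CCvBDK}, and graphs with no $K_t$ minor are $O(t\sqrt{\log t})$-degenerate~\cite{Kostochka,Thomason}. There are recent packing results in terms of maximum degree~\cite{Zhang} and arboricity~\cite{CCvBZ2}. However, a graph with no $K_t$ minor can have minimum degree of order $t\sqrt{\log t}$, so these parameters alone cannot lower the order of the bound. Our main result determines the correct order.

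\begin{thm}\label{main-thm}
There is a constant $C$ such that $\chisl(G)\le Ct$ for every $t$ and every graph $G$ with no $K_t$ minor.
\end{thm}

The graph $K_{t-1}$ shows that this is sharp up to the value of $C$. Theorem~\ref{main-thm} is immediate from Theorem~\ref{LLH-thm} and the next result, whose proof does not use~\cite{OpenAI}.

\begin{thm}\label{minor-thm}
There is a constant $C$ such that $\chisl(G)\le C(\chil(G)+t)$ for every $t$ and every graph $G$ with no $K_t$ minor.
\end{thm}

So the maxima of $\chisl$ and $\chil$ over graphs with no $K_t$ minor agree up to an absolute constant factor. Even with the earlier choosability bound of Norin and Postle~\cite{NP} in place of Theorem~\ref{LLH-thm}, we get $\chisl(G)=O(t(\log t)^{\beta})$ for each $\beta>1/4$. On the way to Theorem~\ref{minor-thm}, we prove a bound for all graphs.

\begin{thm}\label{order-thm}
There is a constant $C$ such that $\chisl(G)\le C(\chil(G)+\log n)$ for every graph $G$ with $n$ vertices.
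\end{thm}

The closest earlier result is the bound $\chisl(G)=O(\chi_f(G)\log n)$ of~\cite{CCvBDK}, where $\chi_f$ is the fractional chromatic number. Alon~\cite{Alon} showed that graphs of average degree $d$ have list chromatic number $\Omega(\log d)$. Hence Theorem~\ref{order-thm} gives $\chisl(G)=O(\chil(G)/\eps)$ whenever $G$ has at least $n^{1+\eps}$ edges.

We begin with the easier proof. Theorem~\ref{order-thm} is restated and proved at the end of Section~\ref{order-sec}, and Theorem~\ref{minor-thm} in Section~\ref{minor-sec}. The latter proof needs two structural lemmas, which we postpone to Section~\ref{lemma-sec}. Section~\ref{open-sec} lists some questions.

\subsection{Key Tools and Examples}

We borrow the language of Cranston and Smith-Roberge~\cite{CSR}.

\begin{defn}
A \emph{bigraph} is a bipartite graph whose parts $A$ and $B$ have equal size. An \emph{obstruction} is a subset $X$ of one part with $|N(X)|<|X|$. Given a $q$-assignment $L$, the \emph{bigraph at $v$} is the complete bigraph with parts $A=L(v)$ and $B=[q]$, regarded as disjoint sets. The elements of $B$ are \emph{indices}, and the edges $(c,i)$ are \emph{pairs}. We identify a set of pairs with the spanning subgraph that it forms.
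\end{defn}

The pair $(c,i)$ at $v$ stands for the choice $\vph_i(v)=c$. So an $L$-packing is the same as a choice of a 1-factor $M_v$ in the bigraph at each $v$, such that $M_u\cap M_v=\emptyset$ whenever $uv\in E(G)$.

Our starting point is the method of~\cite{CSR}. When the pairs available at a vertex contain no 1-factor, those authors show that the obstruction has a tightly restricted size and shape. They then repack nearby vertices to supply an edge or two leaving the obstruction, and it hardly matters which edges are supplied. We will arrange that every obstruction is nearly an entire part. A missing index can then be repaired by any one of many colors. We treat these colors as a list, and use choosability to repair that index at all vertices of $G$ at once. The repair rests on a standard fact.

\begin{lem}\label{repack-lem}
Let $N$ be a maximum matching in a bigraph $H$, and let $a\in A$ be missed by $N$. There is an obstruction $X\subseteq A$, contained in $V(N)\cup\{a\}$, such that for each $x\in X$ some maximum matching of $H$ has vertex set $(V(N)\cup\{a\})\setminus\{x\}$.
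\end{lem}

\begin{proof}
Let $X$ consist of the vertices of $A$ that can be reached from $a$ along an $N$-alternating path, including $a$ itself. Since $N$ has no augmenting path, it matches the neighborhood of $X$ onto $X\setminus\{a\}$. So $X$ is an obstruction. For $x\in X$, switch $N$ along an alternating path from $a$ to $x$.
\end{proof}

\begin{example}
Let $H$ consist of a path $a_1b_1a_2\cdots b_{q-1}a_q$ and an isolated vertex $b_q$. The only obstruction in $A$ is $A$ itself. Accordingly, adding any one of the $q$ edges $a_ib_q$ creates a 1-factor. Thus a bigraph can offer many repairs although its degrees are bounded.
\end{example}

We also need two probabilistic tools; see~\cite{AS}. Let $Z$ be a sum of independent indicator variables. The \emph{Chernoff bounds} say that $\Pr(Z\le\mu/2)\le e^{-\mu/8}$ if $\mathbb{E}Z\ge\mu$, and that $\Pr(Z\ge a\mu)\le(e^{a-1}/a^a)^{\mu}$ if $\mathbb{E}Z\le\mu$ and $a\ge1$. The \emph{Local Lemma} concerns finitely many events, each determined by some of a family of independent random variables. Suppose each event has probability at most $p$ and shares variables with at most $d$ events, counting itself. If $epd\le1$, then with positive probability no event occurs.

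\section{Graphs with $n$ Vertices and Lists of Size $O(\chil+\log n)$}
\label{order-sec}

Throughout this section $k$, $m$, and $q$ are positive integers with
\[
m\ge16000k\qquad\text{and}\qquad q=10^4m.
\]
In each bigraph with parts of size $q$, we fix subsets $A'\subseteq A$ and $B'\subseteq B$ of size $q/2+m$. In the bigraph at a vertex we take $B':=[q/2+m]$, and we fix $A'$ arbitrarily before making any random choices.

\begin{defn}
A triple $(R,S,T)$ of subsets of $A\times B$ is \emph{rich} if the following hold.
\begin{enumerate}
\item[(R1)] $R$ has an edge between $X\subseteq A$ and $Y\subseteq B$ whenever one of these sets has size at least $m$ and the other has size at least $q/10$.
\item[(R2)] In $S$, each vertex of $B$ has at least $3m$ neighbors in $A'$.
\item[(R3)] In $T$, each vertex of $A$ has at least $3m$ neighbors in $B'$.
\end{enumerate}
Suppose that each vertex $v$ of $G$ has a triple $(R_v,S_v,T_v)$ in its bigraph. These triples are \emph{compatible} if for every ordered pair $u,v$ of adjacent vertices,
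\[
R_u\cap(R_v\cup S_v\cup T_v)=\emptyset\qquad\text{and}\qquad S_u\cap T_v=\emptyset.
\]
\end{defn}

The pairs in $R_v$ are reserved for $v$, while $v$ competes with its neighbors for those in $S_v$ and $T_v$. The bound $O(\chi_f\log n)$ in~\cite{CCvBDK} comes from giving each vertex a random set of pairs that is dense enough to contain a 1-factor. Our $R_v$ may have bounded average degree and many isolated vertices. Its role resembles that of Montgomery's robustly matchable graphs~\cite{Montgomery}. We first split it into two halves, each of which has only huge obstructions on one side.

\begin{lem}\label{split-lem}
If $R$ satisfies \textup{(R1)}, then there are partitions $A=A_1\cup A_2$ and $B=B_1\cup B_2$ into sets of size $q/2$, with $A_1\subseteq A'$ and $B_2\subseteq B'$, such that
\begin{enumerate}
\item[(1)] every obstruction $X\subseteq A_1$ in $R[A_1\cup B_1]$ has $|A'\setminus X|<2m$, and
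\item[(2)] every obstruction $Y\subseteq B_2$ in $R[A_2\cup B_2]$ has $|B'\setminus Y|<2m$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B'':=B\setminus B'$. Choose a largest set $Z\subseteq A'$ with $|N(Z)\cap B''|\le|Z|\le2m$; possibly $Z=\emptyset$. If $|Z|\ge m$, then (R1) gives $|N(Z)\cap B''|>q/2-m-q/10>2m$, which is impossible. So $|Z|<m$, and we can choose $A_1\subseteq A'\setminus Z$ of size $q/2$. Every nonempty $X\subseteq A_1$ with $|X|\le m$ satisfies
\begin{equation}\label{expand-eq}
|N(X)\cap B''|>|X|,
\end{equation}
since otherwise $Z\cup X$ contradicts the choice of $Z$. Choose $B_2\subseteq B'$ in the same way, with the roles of the parts exchanged. Let $A_2:=A\setminus A_1$ and $B_1:=B\setminus B_2$. By symmetry, we need only prove (1).

Let $X\subseteq A_1$ be an obstruction in $R[A_1\cup B_1]$. Since $B''\subseteq B_1$, inequality~\eqref{expand-eq} shows that $|X|>m$. Let $Y:=B_1\setminus N(X)$. No edge joins $X$ to $Y$, and $|X|+|Y|>q/2$. By (R1) we have $|Y|<q/10$, and therefore $|X|>q/10$. A second use of (R1) now gives $|Y|<m$. Thus $|X|>q/2-m=|A'|-2m$.
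\end{proof}

The next lemma is the heart of the paper. It uses choosability twice: first to choose colors for a given index, and then to choose indices for a given color.

\begin{lem}\label{complete-lem}
Let $G$ be $k$-choosable and let $L$ be a $q$-assignment. If the vertices of $G$ have compatible rich triples $(R_v,S_v,T_v)$, then $G$ has an $L$-packing with $M_v\subseteq R_v\cup S_v\cup T_v$ for all $v$.
\end{lem}

\begin{proof}
For each $v$, take sets $A_1^v,A_2^v,B_1^v,B_2^v$ from Lemma~\ref{split-lem}. We first match $A_1^v$ to $B_1^v$. Let $H_v:=R_v[A_1^v\cup B_1^v]$, and let $N_v$ be a maximum matching in $H_v$. The indices in $B_1^v$ missed by $N_v$ are the \emph{holes} of $v$. Let $P_v:=\emptyset$. We process the indices $1,\ldots,q$ in order, updating $N_v$ and $P_v$ so that the following remain true.
\begin{itemize}
\item $N_v$ is a maximum matching in $H_v$, and the vertices of $B_1^v$ that it misses are the holes of $v$.
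\item $P_v\subseteq S_v$ matches the holes processed so far to colors in $A_1^v\setminus V(N_v)$.
\end{itemize}

To process $i$, let $U$ be the set of vertices that have $i$ as a hole. Fix $v\in U$. The matching $N_v\cup P_v$ misses $i$, so it also misses some $a\in A_1^v$. Apply Lemma~\ref{repack-lem} to $H_v$, $N_v$, and $a$, and call the resulting obstruction $X_v$. Since $X_v\subseteq V(N_v)\cup\{a\}$, no color in $X_v$ is covered by $P_v$. Let
\[
L_i(v):=\{c\in X_v:(c,i)\in S_v\}.
\]
By (R2) and Lemma~\ref{split-lem}(1), we have $|L_i(v)|\ge3m-2m\ge k$. So $G[U]$ has an $L_i$-coloring $\psi_i$. For each $v\in U$, add $(\psi_i(v),i)$ to $P_v$, and replace $N_v$ by the matching that Lemma~\ref{repack-lem} gives for $x=\psi_i(v)$. Both properties above are preserved.

At the end, $N_v\cup P_v$ is a 1-factor on $A_1^v\cup B_1^v$. Since each $\psi_i$ is proper, $P_u\cap P_v=\emptyset$ for every edge $uv$.

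Now repeat this argument on $A_2^v\cup B_2^v$ with colors and indices exchanged. The holes are now colors, and we process the colors of $\bigcup_vL(v)$ in some fixed order. By (R3) and Lemma~\ref{split-lem}(2), each vertex having the current color as a hole gets a list of at least $k$ indices, and we properly color these vertices by indices. This gives a 1-factor $N'_v\cup P'_v$ on $A_2^v\cup B_2^v$, where $N'_v\subseteq R_v$ and $P'_v\subseteq T_v$, and $P'_u\cap P'_v=\emptyset$ for every edge $uv$.

Let $M_v:=N_v\cup P_v\cup N'_v\cup P'_v$. For an edge $uv$, compatibility forces each pair in $M_u\cap M_v$ to lie in $P_u\cap P_v$ or in $P'_u\cap P'_v$. Both of these sets are empty.
\end{proof}

We obtain rich triples at random. A \emph{random label} takes each value in $[k]$ with probability $1/(200k)$, takes each of two further values $\sigma$ and $\tau$ with probability $1/200$, and otherwise equals $0$. With Section~\ref{minor-sec} in mind, we allow some pairs to be forbidden.

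\begin{lem}\label{random-lem}
Fix $h\in[k]$ and $A_0\subseteq A$ with $|A_0|\le m/2$. Suppose some pairs in $A\times B$ are forbidden, and each vertex of $(A\setminus A_0)\cup B$ lies in at most $q/20$ forbidden pairs. Give the other pairs independent random labels. Let $R$, $S$, and $T$ be the sets of pairs labeled $h$, $\sigma$, and $\tau$, respectively. With probability at least $1-e^{-m}$, both \textup{(R1)} and \textup{(R2)} hold, and \textup{(R3)} holds for every vertex of $A\setminus A_0$.
\end{lem}

\begin{proof}
Consider $X$ and $Y$ as in (R1). The set of size at least $m$ has at least $m/2$ vertices outside $A_0$. Each of these forms at least $q/10-q/20$ unforbidden pairs with the other set. So at least $mq/40$ pairs in $X\times Y$ get labels. The probability that none lies in $R$ is at most $\exp(-mq/(8000k))\le e^{-2q}$. There are at most $4^q$ choices of $(X,Y)$, so (R1) fails with probability at most $4^qe^{-2q}\le e^{-2m}$.

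Each degree that we must bound in (R2) or (R3) is binomial, with mean at least $(q/2-q/20)/200>16m$. So it is less than $3m$ with probability at most $e^{-2m}$. The total probability of failure is at most $(2q+1)e^{-2m}\le e^{-m}$.
\end{proof}

We can now prove Theorem~\ref{order-thm}, in the following explicit form.

\begin{thm}
If $G$ has $n$ vertices, then $\chisl(G)\le10^4\big(16000\chil(G)+\lceil\log n\rceil\big)$.
\end{thm}

\begin{proof}
Let $k:=\chil(G)$ and $m:=16000k+\lceil\log n\rceil$. Fix a $q$-assignment $L$ and a proper coloring $h:V(G)\to[k]$. Give an independent random label to each pair $(c,i)$ with $c\in\bigcup_vL(v)$ and $i\in[q]$. Let $R_v$, $S_v$, and $T_v$ consist of the pairs in $L(v)\times[q]$ labeled $h(v)$, $\sigma$, and $\tau$. These triples are compatible because $h$ is proper. By Lemma~\ref{random-lem}, with $A_0=\emptyset$ and no forbidden pairs, they are all rich with probability at least $1-ne^{-m}>0$. Now Lemma~\ref{complete-lem} gives an $L$-packing.
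\end{proof}

\section{Graphs with No $K_t$ Minor and Lists of Size $O(\chil+t)$}
\label{minor-sec}

To remove the term $\log n$, we want to replace the union bound by the Local Lemma. Two things stand in the way: $G$ may have vertices of huge degree, and one color may appear in a huge number of lists. The next two lemmas deal with these in turn. Both are proved in Section~\ref{lemma-sec}.

\begin{lem}\label{level-lem}
If $t$ is sufficiently large and $G$ has no $K_t$ minor, then each vertex $v$ can be given a nonnegative integer \emph{level} $\ell(v)$ so that
\begin{enumerate}
\item[(1)] each $v$ has fewer than $t$ neighbors with level at least $\ell(v)+2$, and
\item[(2)] each $v$ has fewer than $t^7$ neighbors with level at least $\ell(v)-1$.
\end{enumerate}
\end{lem}

\begin{lem}\label{cut-lem}
There is a constant $D$ such that the following holds whenever $t$ is sufficiently large, $m\ge t$, and $q=10^4m$. Let $F$ be a graph with no $K_t$ minor and with maximum degree at most $t^7$, and let $L$ be a $q$-assignment. For each color $c$ there is a set $W_c\subseteq V(F)$ such that
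\begin{enumerate}
\item[(1)] any two vertices in the same component of $F-W_c$ are at distance at most $D\log t$ in $F$, and
\item[(2)] for each vertex $v$, at most $m/2$ colors $c\in L(v)$ have $N_F[v]\cap W_c\ne\emptyset$.
\end{enumerate}
\end{lem}

A graph with no $K_t$ minor has no $K_{t'}$ minor when $t'\ge t$. So it suffices to prove Theorem~\ref{minor-thm} for large $t$.

\begin{thm}
If $t$ is sufficiently large and $G$ has no $K_t$ minor, then $\chisl(G)\le1.6\cdot10^8(\chil(G)+t)$.
\end{thm}

\begin{proof}
Let $k:=\chil(G)$, $m:=16000(k+t)$, and $q:=10^4m$. Fix a $q$-assignment $L$ and a proper coloring $h:V(G)\to[k]$. Take levels from Lemma~\ref{level-lem}, and let $V_j$ be the set of vertices with level $j$. Let $F$ be the spanning subgraph of $G$ formed by the edges whose ends differ in level by at most 1. Since $F$ has maximum degree less than $t^7$, we can take sets $W_c$ from Lemma~\ref{cut-lem}.

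A color $c\in L(v)$ is \emph{cut} at $v$ if $v\in W_c$. It is \emph{guarded} at $v$ if $v\notin W_c$ but $N_F(v)\cap W_c\ne\emptyset$. At each vertex, at most $m/2$ colors are cut or guarded. We set aside some indices for the cut colors. Let $I:=[8m]$, and note that $I\subseteq B'$. Let $I_j:=[4m]$ when $j$ is even and $I_j:=I\setminus[4m]$ when $j$ is odd.

We pack one level at a time, from highest to lowest. Just before packing $V_j$, we will have a packing of $G[\bigcup_{j'>j}V_{j'}]$ with the following two properties.
\begin{enumerate}
\item[(P1)] Let $u$ be packed and let $(c,i)\in M_u$. If $c$ is cut at $u$, then $i\in I_{\ell(u)}$. If $c$ is guarded at $u$, then $i\notin I$.
\item[(P2)] For $v\in V_j$, let $E_v$ be the set of pairs $(c,i)\in L(v)\times[q]$ that lie in $M_u$ for some neighbor $u\in V_{j+1}$ with $u,v\notin W_c$. Each $E_v$ has maximum degree at most $300m$.
\end{enumerate}
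Both are trivial when $j$ is the highest level. We now assume them for $j$, pack $V_j$, and verify them for $j-1$.

\textbf{Step 1: Forbidding pairs.}
Fix $v\in V_j$. We forbid a pair $(c,i)$ at $v$ if $c$ is cut at $v$, or if $c$ is guarded at $v$ and $i\in I$, or if $(c,i)\in M_u$ for some packed neighbor $u$. Suppose a pair is forbidden only for the last reason, and that $u\in V_{j+1}$. If $c$ were cut at $u$, then $c$ would be guarded at $v$ and (P1) would give $i\in I$, which we have excluded. So the pair lies in $E_v$. The other packed neighbors of $v$ contribute fewer than $t$ matchings, by Lemma~\ref{level-lem}(1).

Thus each color not cut at $v$ lies in at most $8m+300m+t$ forbidden pairs, and each index lies in at most $m/2+300m+t$. Both numbers are less than $500m=q/20$. So Lemma~\ref{random-lem} applies at $v$, with $A_0$ the set of colors cut at $v$.

\textbf{Step 2: Defining the triples.}
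For each color $c$, each component $Q$ of $F-W_c$, and each $i\in[q]$, give $(c,Q,i)$ an independent random label. These labels are drawn afresh for each $j$. When $v\in Q$ and $c\in L(v)$, we call this the \emph{label of $(c,i)$ at $v$}. The labels of distinct pairs at one vertex are independent. Moreover, if $uv\in E(F)$ and a color $c\in L(u)\cap L(v)$ is cut at neither end, then $(c,i)$ has the same label at $u$ and at $v$.

For $v\in V_j$, let $R_v$, $S_v$, and $T_v$ consist of the unforbidden pairs whose labels at $v$ are $h(v)$, $\sigma$, and $\tau$. For each color $c$ cut at $v$, we also add to $T_v$ every pair $(c,i)$ with $i\in I_j$ that no packed neighbor of $v$ uses.

We claim that this adds at least $3m$ pairs for each such $c$. If $u\in V_{j+1}$ is a neighbor of $v$ and $c\in L(u)$, then $c$ is cut or guarded at $u$. In either case, (P1) shows that $M_u$ matches $c$ to an index outside $I_j$. Fewer than $t$ other neighbors are packed, so at least $4m-t\ge3m$ pairs are added. Hence the cut colors always satisfy (R3). By Lemma~\ref{random-lem}, the triple at $v$ is rich with probability at least $1-e^{-m}$.

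Next we check that the triples are compatible on $G[V_j]$. Let $u,v\in V_j$ be adjacent, so $uv\in E(F)$. Suppose $(c,i)$ lies in both $R_u\cup S_u\cup T_u$ and $R_v\cup S_v\cup T_v$. If $c$ is cut at neither vertex, then the pair has the same label at both. Since $h(u)\ne h(v)$, it lies in $S_u\cap S_v$ or in $T_u\cap T_v$. If $c$ is cut at both vertices, then the pair lies in $T_u\cap T_v$. If $c$ is cut at just one, say $u$, then $i\in I$ and $c$ is guarded at $v$. In that case the pair lies in none of $R_v,S_v,T_v$, a contradiction. Since the three sets at each vertex are disjoint, compatibility follows.

\textbf{Step 3: Choosing the labels.}
For $v\in V_j$, the \emph{bad event} at $v$ is that its triple is not rich. For $w\in V_{j-1}$, let $E^+_w$ be the set of pairs $(c,i)\in L(w)\times[q]$ such that $c$ is not cut at $w$ and the label at $w$ is nonzero. The bad event at $w$ is that $E^+_w$ has a vertex of degree more than $300m$. Each degree in $E^+_w$ is binomial with mean at most $3q/200=150m$. So this event has probability at most $2q(e/4)^{150m}\le e^{-m}$.

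Each bad event is determined by the labels at its vertex. By Lemma~\ref{cut-lem}(1), two bad events share a label only if their vertices are within distance $D\log t$ in $F$. So each shares labels with at most $t^{7(D\log t+1)}=e^{O(\log^2t)}$ events. Since $m\ge t$ and $t$ is large, the Local Lemma gives labels for which no bad event occurs.

\textbf{Step 4: Packing the level.}
Apply Lemma~\ref{complete-lem} to $G[V_j]$. No pair of $R_v\cup S_v\cup T_v$ is used by a previously packed neighbor of $v$, so the resulting 1-factors extend our packing. Property (P1) holds on $V_j$ by the definition of the triples. Finally, let $w\in V_{j-1}$ and $(c,i)\in E_w$. This pair lies in $M_u$ for a neighbor $u\in V_j$ with $u,w\notin W_c$. Its label at $u$ is nonzero and equals its label at $w$. So $E_w\subseteq E^+_w$, and (P2) holds for $j-1$.

Once $V_0$ is packed, we have an $L$-packing of $G$.
\end{proof}

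\section{Lemmas on Excluded Minors: Levels and Separators}
\label{lemma-sec}

It remains to prove Lemmas~\ref{level-lem} and~\ref{cut-lem}. Kostochka~\cite{Kostochka} and Thomason~\cite{Thomason} showed that graphs with no $K_t$ minor have average degree $O(t\sqrt{\log t})$. We assume that $t\ge64$ and that $t$ is large enough for this average degree to be at most $t^2$. Our first lemma is a well-known contraction argument; compare~\cite{EKKOS}.

\begin{lem}\label{count-lem}
If $G$ has no $K_t$ minor and $U\subseteq V(G)$, then at most $t^2|U|$ vertices of $G$ have $t$ or more neighbors in $U$.
\end{lem}

\begin{proof}
Let $w_1,\ldots,w_s$ be the vertices of this kind outside $U$. Starting from $J_0:=G[U]$, we build minors $J_1,\ldots,J_s$ of $G$ with vertex set $U$. Since $J_{i-1}$ contains no $K_t$, some two neighbors $x,y\in U$ of $w_i$ are nonadjacent in $J_{i-1}$. Let $J_i:=J_{i-1}+xy$; this is again a minor, as we can contract $w_ix$. Now $s\le|E(J_s)|\le t^2|U|/2$, so $s+|U|\le t^2|U|$.
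\end{proof}

\begin{proof}[Proof of Lemma~\ref{level-lem}]
Start with every level equal to 0. As long as some vertex violates (1) or (2), raise the level of one such vertex by 1. We must show that this process stops.

Consider any moment in the process. Let $n:=|V(G)|$, and for each integer $i$ let $U_i:=\{v:\ell(v)\ge i\}$. Fix $i\ge1$ and $v\in U_i$. When $v$ was raised from level $i-1$, it had at least $t$ neighbors in $U_{i+1}$ or at least $t^7$ neighbors in $U_{i-2}$. This is still so, since these sets only grow. We count vertices of the first kind by Lemma~\ref{count-lem}, and those of the second kind by summing degrees in $G[U_{i-2}]$. This gives
\[
|U_i|\le t^2|U_{i+1}|+t^{-5}|U_{i-2}|.
\]
Let $\Phi:=\sum_{i\ge1}(4t^2)^i|U_i|$, which is a finite sum. Multiplying the inequality above by $(4t^2)^i$ and summing over $i\ge1$, we get
\[
\Phi\le\frac{\Phi}{4}+\frac{16}{t}(\Phi+2n)\le\frac{\Phi}{2}+\frac{n}{2}.
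\]
So $\Phi\le n$ at every moment. Each step increases $\Phi$ by at least 1, and hence the process stops.
\end{proof}

For a graph $F$, let $N^r[v]$ be the set of vertices at distance at most $r$ from $v$. We use the padded decompositions of Conroy and Filtser.

\begin{thm}[\cite{CF}]\label{padded-thm}
There are constants $b,\gamma_0>0$ with the following property. If $t\ge3$, $F$ has no $K_t$ minor, and $d>0$, then there is a random partition of $V(F)$ such that
\begin{enumerate}
\item[(1)] any two vertices in the same part are at distance at most $d$ in $F$, and
\item[(2)] for each vertex $v$ and each $\gamma\in[0,\gamma_0]$, the set $N^{\gamma d}[v]$ lies in a single part with probability at least $e^{-b\gamma\log t}$.
\end{enumerate}
\end{thm}

Such a partition may have correlations over long distances, so we cannot apply the Local Lemma to it directly. We remove these correlations with independent exponential clocks, in the spirit of the rounding scheme of Kleinberg and Tardos~\cite{KT}. Locally generated partitions were combined with the Local Lemma earlier, for example by Krauthgamer and Lee~\cite{KL}.

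\begin{proof}[Proof of Lemma~\ref{cut-lem}]
Let $\eps:=10^{-5}$. Apply Theorem~\ref{padded-thm} with $d:=D\log t$ and $\gamma:=4/d$, where the constant $D$ is so large that $\gamma\le\gamma_0$ and $e^{-4b/D}\ge1-\eps$. For each part $P$, let $P^{\circ}:=\{u:N^2[u]\subseteq P\}$. For each nonempty $Q\subseteq V(F)$, let $\rho_Q$ be the probability that $Q=P^{\circ}$ for some part $P$. Call $Q$ a \emph{cluster} if $\rho_Q>0$. Any two vertices of a cluster are within distance $d$.

Fix a vertex $v$. If $P^{\circ}$ meets $N^2[v]$, then $v\in P$; so this happens for at most one part $P$. And if $N^4[v]\subseteq P$, then $N^2[v]\subseteq P^{\circ}$. Taking expectations gives
\begin{equation}\label{rate-eq}
\sum_{Q:\,Q\cap N^2[v]\ne\emptyset}\rho_Q\le1\qquad\text{and}\qquad\sum_{Q:\,Q\supseteq N^2[v]}\rho_Q\ge1-\eps.
\end{equation}
In particular, each vertex lies in some cluster.

For each color $c$ and each cluster $Q$, independently choose an exponential random variable with rate $\rho_Q$, the \emph{$c$-time} of $Q$. Let $Q_c(v)$ be the cluster with the smallest $c$-time among those containing $v$. Let $W_c$ consist of the vertices $v$ having a neighbor $u$ with $Q_c(u)\ne Q_c(v)$. Since $Q_c$ is constant on each component of $F-W_c$, each component lies in a cluster. So (1) always holds.

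Among the clusters meeting $N^2[v]$, consider the one with the smallest $c$-time. Each is selected with probability proportional to its rate. So by~\eqref{rate-eq}, the selected cluster contains $N^2[v]$ with probability at least $1-\eps$. When it does, $Q_c$ is constant on $N^2[v]$, and hence $N_F[v]\cap W_c=\emptyset$.

The number of colors $c\in L(v)$ with $N_F[v]\cap W_c\ne\emptyset$ is therefore a sum of independent indicators, with mean at most $\eps q=m/10$. Thus (2) fails at $v$ with probability at most $(e^4/5^5)^{m/10}\le e^{-m/4}$. This failure is determined by the times of the clusters meeting $N^2[v]$. So it shares variables only with failures at vertices within distance $d+4$ of $v$, and there are at most $t^{7(d+5)}=e^{O(\log^2t)}$ of these. Since $m\ge t$ and $t$ is large, the Local Lemma gives times for which (2) holds at every vertex.
\end{proof}

\section{Open Problems}
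\label{open-sec}

We have not decided the List Packing Conjecture for arbitrary graphs. Here are some more specific questions that our proofs leave open.

\begin{enumerate}
\item What is the best constant in Theorem~\ref{main-thm} as $t\to\infty$? We made no attempt to optimize ours. Steiner~\cite{Steiner} found graphs with no $K_t$ minor and list chromatic number at least $(2-o(1))t$, so the constant is at least 2.

\item Can $\log n$ in Theorem~\ref{order-thm} be replaced by $\log\Delta$, where $\Delta$ is the maximum degree? By~\cite{Alon}, this would prove the List Packing Conjecture for regular graphs.

\item Do Theorems~\ref{minor-thm} and~\ref{order-thm} have analogues for correspondence packing? Our labels rely on a color having the same name at all nearby vertices, so a different source of compatible triples is needed.

\item The random graph $G_{n,1/2}$ has list chromatic number $(1+o(1))n/(2\log_2n)$ with high probability, by a result of Kahn (see~\cite{Alon2}). Theorem~\ref{order-thm} shows that its list packing number has the same order. Is the leading constant also the same?
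\end{enumerate}

\end{document}
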